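\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem*{teorA}{Theorem A}
\newtheorem*{teorB}{Theorem B}
\newtheorem{defi}{Definition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{rem}[teor]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\lot}{\otimes^{\mathbf{L}}}
\newcommand{\plus}{\stackrel{+}{\longrightarrow}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
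\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\aisle}{aisle}
\DeclareMathOperator{\holim}{holim}

\title{Existence of t-structures in the derived category of a commutative Noetherian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\bf Let $R$ be a commutative Noetherian ring. We ask whether every subcategory of the unbounded derived category $\D(R)$ which is closed under suspension, extensions and coproducts is the aisle of a t-structure. This is true if $\dim R\leq 1$. We prove that, for each $R$ with $\dim R\geq 4$, it is equivalent to Vop\v{e}nka's principle. In particular, it cannot be proved in ZFC for a polynomial ring in four variables. The main tool is a functor, built from local cohomology, which carries modules over a free associative algebra into $\D(R)$ and preserves suitable Ext groups in low degrees. We also prove: 1) the t-structures in $\D(R)$ form a set if, and only if, $R$ is a finite product of complete local rings of dimension at most one; 2) for any other $R$, all hearts have a generator if, and only if, Vop\v{e}nka's principle holds; 3) up to equivalence, the t-structures form a set if, and only if, $\dim R$ is finite.}
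\end{abstract}

{\bf Mathematics Subject Classification:} 18G80, 13D09, 13D45, 03E55

\section{Introduction}

The t-structures of Beilinson, Bernstein and Deligne \cite{BBD} are the standard device for finding abelian categories, their hearts, inside a triangulated category. By \cite{KV}, giving a t-structure amounts to giving its aisle, a coreflective subcategory closed under suspension and extensions. An aisle is closed under coproducts as well, and a subcategory with these three closure properties is called a cocomplete pre-aisle. In practice the closure properties are easy to check, and what requires proof is the existence of the truncation functors.

Work on the derived category $\D(R)$ of a commutative Noetherian ring has been guided by two questions: which t-structures exist, and what their hearts look like. For compactly generated t-structures both are well understood. Alonso, Jerem\'{\i}as and Saor\'{\i}n \cite{AJS} classified them by filtrations of $\Spec(R)$; see \cite{HN} and \cite{HHL} for extensions of this result. Parra and Saor\'{\i}n \cite{PS} proved that their hearts always have a generator and, for left bounded filtrations, are Grothendieck categories. The last restriction was later removed (see \cite{Bo} and \cite{SS}).

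Much less is known without a finiteness assumption. Stanley \cite{St} showed that the t-structures in $\D(\ZZ)$ form a proper class. Still, every cocomplete pre-aisle $\U$ of $\D(R)$ is an aisle in each of the following cases: when $\U$ is generated by a set \cite{AJSo}; when $\U$ is triangulated, by Neeman's classification \cite{N1}; and when $\D^{\leq -1}(R)\subseteq\U\subseteq\D^{\leq 0}(R)$, by \cite{D} and \cite{HRS}. Casacuberta, Guti\'errez and Rosick\'y \cite{CGR} proved that all cocomplete pre-aisles are aisles, in any triangulated category with a combinatorial model, if one assumes the large cardinal axiom known as Vop\v{e}nka's principle. They left open whether such an axiom is needed. In view of Neeman's theorem, one could hope that at least commutative Noetherian rings do not need it.

We show that the full strength of the axiom is needed over every such ring of dimension at least four. In geometric language, our results are the following (see Theorems \ref{teor.main}, \ref{teor.dimone}, \ref{teor.distance} and \ref{teor.set}). As in \cite{N2}, two t-structures with aisles $\U$ and $\U'$ are called \emph{equivalent} when $\U[r]\subseteq\U'$ and $\U'[r]\subseteq\U$ for some $r\geq 0$.

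\begin{teorA}
Let $\mathbb{X}$ be an affine Noetherian scheme.
\begin{enumerate}
\item If $\dim\mathbb{X}\geq 4$, then every cocomplete pre-aisle of $\D(\mathbb{X})$ is the aisle of a t-structure if, and only if, Vop\v{e}nka's principle holds.
\item If $\dim\mathbb{X}\leq 1$, then every cocomplete pre-aisle of $\D(\mathbb{X})$ is the aisle of a t-structure.
\end{enumerate}
\end{teorA}

\begin{teorB}
Let $\mathbb{X}$ be an affine Noetherian scheme.
\begin{enumerate}
\item The t-structures in $\D(\mathbb{X})$ form a set if, and only if, each connected component of $\mathbb{X}$ is the spectrum of a complete local ring of dimension at most one. In that case the set is countable.
\item In all other cases, the heart of every t-structure in $\D(\mathbb{X})$ has a generator if, and only if, Vop\v{e}nka's principle holds.
\item The t-structures in $\D(\mathbb{X})$ form a set up to equivalence if, and only if, $\dim\mathbb{X}<\infty$.
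\end{enumerate}
\end{teorB}

Thus, for $\mathbb{C}[x,y,z,w]$ or $\ZZ[x,y,z]$, the existence of truncations for all cocomplete pre-aisles is independent of ZFC, provided that a huge cardinal is consistent. We have not been able to decide the question of Theorem A in dimensions two and three.

The main new ingredient is Theorem \ref{teor.embedding}. Its model is the classical construction of abelian groups with prescribed endomorphisms, in which linear operators are coded by subspaces (see \cite{Br} and \cite{Co}) and each subspace is marked by inverting a prime. We replace the inversion of a prime by the derived sections on the complement of a closed subset of codimension $c$. This gives control of $\Ext^q$ for all $q<c$, and not only of $\Hom$. Existence of truncations depends on $\Ext^1$, and two subsets of codimension $2$ need dimension $4$ to meet properly, which explains the bound. The passage from graphs to modules uses an idea of Prze\'zdziecki \cite{P}. The negative parts of assertions 1 and 2 of Theorem B are short deductions from a theorem of G\"obel and Prze\'zdziecki \cite{GP}. For the ring $\ZZ$ they are, respectively, Stanley's theorem and essentially a theorem of Cox \cite{Cx} on torsion classes.

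Section 2 fixes the notation and states the known results that we use. Section 3 constructs the functor from modules over a free algebra to $\D(R)$. In Section 4 we attach modules to graphs, produce big Cohen--Macaulay modules orthogonal to them, and prove the first assertion of Theorem A. Section 5 treats dimension one and the number of t-structures, and ends with the deduction of Theorems A and B.

\section{Terminology and preliminaries}

Throughout, $R$ is a commutative Noetherian ring and $k(\p)$ is its residue field at a prime $\p$. Unadorned $\otimes$ and $\RHom$ are taken over $R$. Modules are identified with complexes concentrated in degree $0$. Statements about classes are understood in G\"odel--Bernays set theory with global choice, a conservative extension of ZFC.

\subsection{Facts from Commutative Algebra}

Let $\ux=x_1,\dots,x_c$ be a sequence in $R$ and put $\ux^r=x_1^r,\dots,x_c^r$. The Koszul complex $K(\ux;Y)$ of a complex $Y$ is the iterated cone of the multiplications by the $x_i$. The sequence is \emph{weakly regular} on a module $N$ when each $x_i$ acts injectively on $N/(x_1,\dots,x_{i-1})N$. In that case $K(\ux;N)\cong N/\ux N$ in $\D(R)$.

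Let $\Gamma_{\ux}=\bigotimes_i(R\to R_{x_i})$, placed in degrees $0,\dots,c$, and let $C_{\ux}$ be the cone of the projection $\Gamma_{\ux}\to R$. We have the standard isomorphisms
\begin{equation}\label{eq.koszul}
\Gamma_{\ux}\otimes Y\cong\varinjlim\nolimits_r K(\ux^r;Y)[-c],\qquad \RHom(\Gamma_{\ux},Y)\cong\holim_r K(\ux^r;Y).
\end{equation}
When $Y=N$ is a module, the transition maps between the modules $N/\ux^rN$ are multiplication by $x_1\cdots x_c$ in the first system and the projections in the second.

We call $Y$ \emph{$\ux$-complete} when $\RHom(R_{x_i},Y)=0$ for all $i$. The complex $C_{\ux}$ is a finite extension of shifts of modules $R_f$, with $f$ a nonempty product of the $x_i$. Hence
\begin{equation}\label{eq.orth}
\begin{aligned}
&\RHom(\Gamma_{\ux},C_{\ux}\otimes Y)=0&&\text{for every }Y,\\
&\RHom(C_{\ux},Y)=0&&\text{if $Y$ is $\ux$-complete.}
\end{aligned}
\end{equation}
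We will use the following well-known form of Nakayama's lemma.

\begin{lemma}\label{lem.nakayama}
Let $Y\in\D(R)$ be $\ux$-complete. If the homology of $K(\ux;Y)$ is concentrated in degree $0$, then so is that of $Y$, and $\ux$ is weakly regular on $H^0(Y)$.
\end{lemma}
\begin{proof}
Since $K(x_1,\dots,x_{c-1};Y)$ is again $\ux$-complete, induction reduces us to a single element $x$. As $R_x$ has projective dimension at most $1$, we have $\Hom_R(R_x,H^q(Y))=0$ for all $q$. For $q\neq 0$ the hypothesis gives $H^q(Y)=xH^q(Y)$. Every element of $H^q(Y)$ then lies in the image of a map from $R_x$, so $H^q(Y)=0$. The kernel of $x$ on $H^0(Y)$ is now $H^{-1}(K(x;Y))=0$.
\end{proof}

Every Noetherian local ring $(R',\m)$ has a \emph{balanced big Cohen--Macaulay module}, that is, a module $B\neq\m B$ on which every system of parameters is weakly regular (see \cite{Ho}, \cite{A} and \cite[Corollary 8.5.3]{BH}). If $R'$ is Cohen--Macaulay, one can take $B=R'$.

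\subsection{Aisles and pre-aisles}

Let $A$ be an associative ring. A \emph{cocomplete pre-aisle} is a full subcategory $\U$ of $\D(A)$ closed under $?[1]$, extensions and coproducts. It is then closed under cones, homotopy colimits of sequences and direct summands. We write $\U^\perp$ for the class of objects receiving no nonzero map from $\U$. The pre-aisle is an \emph{aisle} when each object $Y$ fits in a triangle $Z\to Y\to Z'\plus$ with $Z\in\U$ and $Z'\in\U^\perp$. Then $(\U,\U^\perp[1])$ is a t-structure, with heart $\U\cap\U^\perp[1]$, and every map from an object of $\U$ to $Y$ factors through $Z$. All t-structures arise in this way.

For a set of objects $\mathcal{S}$, we denote by $\aisle(\mathcal{S})$ the smallest cocomplete pre-aisle containing it. An object $Y$ is in $\aisle(\mathcal{S})^\perp$ exactly when $\Hom(S,Y[q])=0$ for all $S\in\mathcal{S}$ and $q\leq 0$. A triangulated functor $\Phi$ which preserves coproducts sends $\aisle(\mathcal{S})$ into $\aisle(\Phi(\mathcal{S}))$.

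\begin{prop}\label{prop.known}
The following assertions hold in $\D(A)$:
\begin{enumerate}
\item For each set $\mathcal{S}$, the pre-aisle $\aisle(\mathcal{S})$ is an aisle \cite[Proposition 3.2]{AJSo}. Its heart is locally presentable (see \cite[Proposition 1.4.4.11]{L}). In particular, the heart is cocomplete and well-powered, and has a generator.
\item Under Vop\v{e}nka's principle, every cocomplete pre-aisle is of the form $\aisle(\mathcal{S})$ for a set $\mathcal{S}$ \cite[Section 3]{CGR}.
\end{enumerate}
\end{prop}

A module is \emph{filtered} by a class of modules when it is the union of a continuous well-ordered chain of submodules, starting at $0$, whose successive quotients lie in the class.

\begin{lemma}\label{lem.closure}
Let $A$ be an $R$-algebra and let $\U$ be a cocomplete pre-aisle of $\D(A)$.
\begin{enumerate}
\item Any module filtered by modules in $\U$ is in $\U$.
\item If $Z\in\U$ and $Y\in\D^{\leq 0}(R)$, then $Y\lot Z\in\U$.
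\end{enumerate}
\end{lemma}
\begin{proof}
A complex concentrated in degrees $\leq 0$ is the homotopy colimit of its stupid truncations. Applied to a free resolution of $Y$, this gives assertion 2. A direct limit of modules has a left resolution by coproducts of members of the direct system. So the modules in $\U$ are closed under direct limits, and assertion 1 follows by transfinite induction.
\end{proof}

\subsection{Graphs and Vop\v{e}nka's principle}

A \emph{graph} is a nonempty set with a binary relation, whose members are called edges. Homomorphisms are the maps which preserve edges. A class of graphs is \emph{rigid} when the identities are the only homomorphisms between its members. There are rigid sets of graphs of arbitrarily large cardinality. \emph{Vop\v{e}nka's principle} states that there is no rigid proper class. It fails if there are no measurable cardinals, and it is consistent if a huge cardinal is. For these facts see \cite[Chapters 2 and 6, and Appendix]{AR}.

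The next result is needed only in Subsection \ref{sub.set}.

\begin{prop}[{\cite[Sections 3 and 4]{GP}}]\label{prop.GP}
Let $D$ be a commutative domain and let $0\neq t\in D$ satisfy $\bigcap_r t^rD=0$. Suppose that $\Hom_D(\widehat{D},D)=0$, where $\widehat{D}$ is the $t$-adic completion. Then there is a functor $G$ from graphs to $D$-modules such that $\Hom_D(GX,GX')$ is the free $D$-module on the set of homomorphisms $X\to X'$.
\end{prop}

\section{Modules over a free algebra inside $\D(R)$}\label{sec.embedding}

In this section we fix integers $c\geq 2$ and $m\geq 1$, and put $n=m+3$ and $A=R\langle a_1,\dots,a_m\rangle$. An $A$-module is thus an $R$-module with $m$ endomorphisms. We also fix sequences $\ux_1,\dots,\ux_n$ in $R$, each of length $c$, and write $\Gamma_i=\Gamma_{\ux_i}$ and $C_i=C_{\ux_i}$.

\subsection{An auxiliary result on local cohomology}

\begin{defi}
An $R$-module $N$ is \emph{adapted} when it satisfies the following two conditions:
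\begin{enumerate}
\item $N$ is $\ux_i$-complete for all $i$;
\item for $i\neq j$, every sequence obtained from $(\ux_i,\ux_j)$ by permuting its $2c$ terms and raising them to positive powers is weakly regular on $N$.
\end{enumerate}
\end{defi}

For example, let $R=k[t_1,\dots,t_{2c}]$ and let the $\ux_i$ be bases of pairwise complementary spaces of linear forms. Then $V[[t_1,\dots,t_{2c}]]$ is adapted, for any $k$-vector space $V$.

\begin{lemma}\label{lem.gram}
Let $N$ be adapted and put $H_j=H^c(\Gamma_j\otimes N)$. Then:
\begin{enumerate}
\item $\Gamma_j\otimes N\cong H_j[-c]$.
\item There is a triangle
$$N\longrightarrow\RHom(C_j,\Gamma_j\otimes N[1])\longrightarrow H_j[1-c]\plus.$$
Its first map sends $v\in N$ to the composite $C_j\to\Gamma_j[1]\stackrel{1\otimes v}{\longrightarrow}\Gamma_j\otimes N[1]$, and its second map is restriction along $R\to C_j$.
\item If $i\neq j$, then $\RHom(C_i,\Gamma_j\otimes N[1])\in\D^{\geq c}(R)$.
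\end{enumerate}
\end{lemma}
\begin{proof}
1) This follows from (\ref{eq.koszul}), because each $\ux_j^r$ is weakly regular on $N$.

2) By (\ref{eq.orth}), the canonical maps
$$\RHom(\Gamma_j,\Gamma_j\otimes N)\longrightarrow\RHom(\Gamma_j,N)\longleftarrow N$$
are isomorphisms, and they match $1\otimes v$ with $v$. Now apply $\RHom(?,\Gamma_j\otimes N[1])$ to the triangle $R\to C_j\to\Gamma_j[1]\plus$.

3) Write $\ux=\ux_i$, $\uy=\ux_j$ and $N_r=N/\uy^rN$, so that $H_j=\varinjlim N_r$. We must show that $\RHom(C_i,H_j)\in\D^{\geq 1}(R)$. Each $\ux^s$ is weakly regular on each $N_r$, and hence on $H_j$. By (\ref{eq.koszul}), if $H$ is any of these modules, we have a triangle
$$\RHom(C_i,H)\longrightarrow H\longrightarrow\varprojlim\nolimits_s H/\ux^sH\plus.$$
It is therefore enough to prove that $\bigcap_s\ux^sH_j=0$. The module $N_r\cong K(\uy^r;N)$ is $\ux$-complete, so the same triangle gives $\bigcap_s\ux^sN_r=0$.

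Each transition map $N_r/\ux^sN_r\to N_{r+1}/\ux^sN_{r+1}$ is injective. Indeed, it is a composite of $c$ maps of the form $y:N'/y^rN'\to N'/y^{r+1}N'$, where $y$ is a term of $\uy$ and acts injectively on $N'$. So $N_r/\ux^sN_r\to H_j/\ux^sH_j$ is injective. If an element of $N_r$ maps into $\bigcap_s\ux^sH_j$, it must then lie in $\bigcap_s\ux^sN_r=0$.
\end{proof}

\subsection{The embedding theorem}

For an $A$-module $M$, define $R$-linear maps $\mu_1,\dots,\mu_n:M\to M\oplus M$ by
$$\mu_i(v)=(v,a_iv)\ \ (i\leq m),\quad\mu_{n-2}(v)=(v,0),\quad\mu_{n-1}(v)=(v,v),\quad\mu_n(v)=(0,v).$$
For a complex $M$ of $A$-modules put
$$F(M)=\Cone\Big(\bigoplus_{i=1}^n\Gamma_i\otimes M\longrightarrow M\oplus M\Big),$$
where the $i$-th component is the projection $\Gamma_i\otimes M\to M$ followed by $\mu_i$. The $\Gamma_i$ are bounded complexes of flat modules, so this defines a triangulated functor $F:\D(A)\to\D(R)$.

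\begin{teor}\label{teor.embedding}
Let $M$ and $N$ be $A$-modules such that, as $R$-modules, $M$ is free and $N$ is adapted. Then the map
$$\Ext^q_A(M,N)\longrightarrow\Hom_{\D(R)}(F(M),F(N)[q])$$
induced by $F$ is bijective, for every integer $q<c$.
\end{teor}
\begin{proof}
Let $\mathcal{R}$ be the category of diagrams $V=(V_i\to V_0)_{1\leq i\leq n}$ of $R$-modules. It is a module category, with projective generators $P_0,\dots,P_n$ determined by $\Hom_{\mathcal{R}}(P_i,V)=V_i$. Explicitly, $P_i$ has $R$ at the vertices $0$ and $i$, and zero elsewhere. We have $F=\Phi\circ E$, where $E(M)=(\mu_i:M\to M\oplus M)_i$ and
$$\Phi:\D(\mathcal{R})\longrightarrow\D(R),\qquad\Phi(V)=\Cone\Big(\bigoplus_i\Gamma_i\otimes V_i\longrightarrow V_0\Big).$$

\emph{Step 1: $E$ induces bijections $\Ext_A^q(M,N)\cong\Ext^q_{\mathcal{R}}(EM,EN)$ for all $q$.}

The exact functor $E$ is fully faithful on modules. Indeed, compatibility with the last three maps $\mu_i$ forces a map $M\oplus M\to N\oplus N$ to have the form $g\oplus g$, and compatibility with the others says that $g$ is $A$-linear. Its essential image consists of the diagrams for which $V_i\oplus V_n\to V_0$, for all $1\leq i<n$, and $V_{n-2}\oplus V_{n-1}\to V_0$ are bijective. This class is closed under extensions, which settles $q\leq 1$. For $q\geq 2$ both groups vanish. This is because $M$ is free over $R$, so that the standard resolutions of $M$ and $EM$ are projective resolutions of length one.

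\medskip
The functor $\Phi$ preserves coproducts, so it has a right adjoint $W$ by Brown representability. Put $Y=F(N)$, let $\eta:EN\to W(Y)$ be the unit and let $J$ be its cone. By adjunction and Step 1, it remains to prove that
\begin{equation}\label{eq.J}
\Hom_{\D(\mathcal{R})}(EM,J[q])=0\quad\text{for all }q<c.
\end{equation}

\emph{Step 2: The homology of $J$ in degrees $<c$.}

We have $\Phi(P_0)=R$ and $\Phi(P_i)=C_i$, and $\Phi$ sends the inclusion $P_0\to P_i$ to the canonical map $R\to C_i$. Hence $H^q(W(Y))$ is the diagram of restriction maps
$$\big(\Hom_{\D(R)}(C_i,Y[q])\longrightarrow H^q(Y)\big)_i.$$
We compute it from the triangle
$$N\oplus N\longrightarrow Y\longrightarrow\bigoplus_j\Gamma_j\otimes N[1]\plus.$$
By Lemma \ref{lem.gram}(1), and since $c\geq 2$, we have $H^0(Y)=N\oplus N$ and $H^{c-1}(Y)=\bigoplus_jH_j$, and $Y$ has no other homology. By (\ref{eq.orth}), we have
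$$\RHom(C_i,Y)\cong\bigoplus_j\RHom(C_i,\Gamma_j\otimes N[1]).$$
By Lemma \ref{lem.gram}(3), only the summand $j=i$ contributes in degrees $<c$. By Lemma \ref{lem.gram}(2), it contributes $N$ in degree $0$ and $H_i$ in degree $c-1$. The descriptions of the two maps in that assertion show that $H^0(\eta)$ is bijective, and that the arrows of $H^{c-1}(W(Y))$ are the inclusions of the summands. Therefore $H^q(J)=0$ for $q<c-1$, and
$$H^{c-1}(J)\cong\Big(H_i\hookrightarrow\bigoplus_jH_j\Big)_i.$$

\emph{Step 3: Proof of (\ref{eq.J}).}

By Step 2, we need only check that each morphism $g=(g_0,\dots,g_n):EM\to H^{c-1}(J)$ is zero. The $j$-th component of $g_0:M\oplus M\to\bigoplus_jH_j$ vanishes on $\mu_i(M)$ for all $i\neq j$. Any two of the last three submodules $\mu_i(M)$ span $M\oplus M$, so $g_0=0$. As the arrows of $H^{c-1}(J)$ are injective, all the $g_i$ vanish.
\end{proof}

\section{Rings of dimension at least four}

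From now on $m=4$ and $\Lambda=\ZZ\langle a_1,a_2,a_3,a_4\rangle$. For a commutative ring $k$ we put $\Lambda_k=k\otimes_{\ZZ}\Lambda$, so that $A=\Lambda_R$.

\subsection{The module of a graph}

Let $\Sigma$ be the countable set of eventually constant maps $\NN\to\NN$. It contains the maps $\tau_r(i)=\min(i,r)$. By a theorem of Sierpi\'nski \cite{Si}, any countable set of maps $\NN\to\NN$ lies in a semigroup generated by two maps. Fix two such maps $\sigma_1,\sigma_2$ for $\Sigma$.

Given a graph $X$, let $S(X)$ be the free abelian group on symbols $[u]$, one for each sequence $u:\NN\to X$. We make it a $\Lambda$-module by putting $a_4[u]=0$ and
$$a_1[u]=[u\sigma_1],\quad a_2[u]=[u\sigma_2],\quad a_3[u]=\begin{cases}[u]&\text{if }(u(0),u(1))\text{ is an edge,}\\0&\text{otherwise.}\end{cases}$$
For each $\sigma\in\Sigma$ we fix a monomial $w_\sigma\in\Lambda$ which acts on every $S(X)$ by $[u]\mapsto[u\sigma]$. We put $S_k(X)=k\otimes_{\ZZ}S(X)$. Since $S(X)$ is free over $\ZZ$, for each complex $Y$ of $\Lambda_k$-modules we have
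\begin{equation}\label{eq.change}
\Hom_{\D(\Lambda_k)}(S_k(X),Y)\cong\Hom_{\D(\Lambda)}(S(X),Y).
\end{equation}

Two observations will be used repeatedly. First, if $u'$ is eventually constant and its image is contained in that of $u$, then $u'=u\sigma$ for some $\sigma\in\Sigma$. Second, finitely many distinct sequences $u$ have distinct truncations $u\tau_r$ for all large $r$.

\begin{lemma}\label{lem.max}
Let $\lambda$ be a function from $X^{\NN}$ to a totally ordered set. Suppose that, for each $u$, we have $\lambda(u\sigma)\leq\lambda(u)$ for all $\sigma\in\Sigma$, and $\lambda(u\tau_r)=\lambda(u)$ for some $r$. Then $\lambda$ attains a maximum at an eventually constant sequence.
\end{lemma}
\begin{proof}
Every value of $\lambda$ is taken at an eventually constant sequence, and enlarging the image of such a sequence cannot decrease $\lambda$. If there is no maximum, we can thus choose eventually constant sequences $u_1,u_2,\dots$ with increasing images and with $\lambda(u_1)<\lambda(u_2)<\cdots$. Let $u$ enumerate the union of their images, and take $r$ with $\lambda(u\tau_r)=\lambda(u)$. The image of $u\tau_r$ lies in that of some $u_s$. Then $\lambda(u)\leq\lambda(u_s)<\lambda(u_{s+1})\leq\lambda(u)$, which is absurd.
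\end{proof}

In the rest of this subsection $k$ is a field. The count of supports in the next proof is borrowed from \cite{P}.

\begin{lemma}\label{lem.brick}
Every $\Lambda_k$-linear map $f:S_k(X)\to S_k(X')$ is a $k$-linear combination of maps $[u]\mapsto[gu]$, where $g:X\to X'$ is a homomorphism of graphs.
\end{lemma}
\begin{proof}
Let $T\subseteq X$ be finite and nonempty. Choose an eventually constant $u$ with image $T$ and a section $s:T\to\NN$ of $u$. Then $su\in\Sigma$ and $u(su)=u$, so that $f[u]=w_{su}f[u]$. Hence $f[u]=\sum_g c_g[gu]$ for a unique finite formal linear combination $f_T=\sum_gc_g\,g$ of maps $g:T\to X'$. Applying the $w_\sigma$, we get $f[u']=\sum_gc_g[gu']$ for every eventually constant $u'$ with values in $T$. Thus $f_T$ does not depend on $u$, and it restricts to $f_{T'}$ when $T'\subseteq T$.

Apply Lemma \ref{lem.max} to the function which counts the basis elements occurring in $f[u]$. We obtain a finite set $T_0$ for which the number $e$ of maps occurring in $f_{T_0}$ is maximal. For $T\supseteq T_0$, restriction must be a bijection from the maps occurring in $f_T$ onto those occurring in $f_{T_0}$, and it preserves coefficients. So these maps glue to $g_1,\dots,g_e:X\to X'$, pairwise distinct on $T_0$, and there are nonzero scalars $c_i$ such that $f[u]=\sum_ic_i[g_iu]$ for all eventually constant $u$. The formula holds for arbitrary $u$ too, since the difference of its two sides is killed by every $w_{\tau_r}$.

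Finally, given an edge of $X$, choose a sequence $u$ which starts with that edge and whose image contains $T_0$. The sequences $g_iu$ are distinct and $a_3f[u]=f[u]$. So each $g_i$ sends the edge to an edge.
\end{proof}

The modules $S_k(X)$ can be very large, and vanishing of maps out of a large module does not in general pass to unions of chains. The following lemma shows that here it does.

\begin{lemma}\label{lem.chain}
Let $(L_\xi)$ be a filtration of a $\Lambda_k$-module $L$ by modules of the form $S_k(X')$, and let $f:S_k(X)\to L$ be a nonzero $\Lambda_k$-linear map. Then the image of $f$ lies in some $L_{\xi+1}$ and not in $L_\xi$.
\end{lemma}
\begin{proof}
Let $\lambda(u)$ be the least ordinal $\xi$ such that $f[u]\in L_\xi$. It is zero or a successor. Since $f[u\sigma]=w_\sigma f[u]$, we have $\lambda(u\sigma)\leq\lambda(u)$. If $\lambda(u)=\xi+1$, then the image of $f[u]$ in $L_{\xi+1}/L_\xi\cong S_k(X')$ is nonzero, and so it is not killed by $w_{\tau_r}$ when $r$ is large. That is, $\lambda(u\tau_r)=\lambda(u)$. By Lemma \ref{lem.max}, $\lambda$ attains a maximum.
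\end{proof}

For the next two propositions we fix a rigid class of graphs $\X$, a graph $X_0\in\X$ and a set $I\subseteq\X\setminus\{X_0\}$. By Lemma \ref{lem.brick}, the modules $S_k(X)$ with $X\in\X$ have only scalar endomorphisms, and there are no nonzero maps between different ones.

\begin{prop}\label{prop.field}
Let $V$ be a $k$-vector space and put $L_0=V\otimes_kS_k(X_0)$. There is a $\Lambda_k$-module $L\supseteq L_0$ such that:
\begin{enumerate}
\item $L/L_0$ is filtered by the modules $S_k(X)$ with $X\in I$;
\item $\Ext^q_{\Lambda_k}(S_k(X),L)=0$, for all $q$ and all $X\in I$;
\item $\Hom_{\Lambda_k}(S_k(X),L/L_0)=0$, for all $X\in\X\setminus I$.
\end{enumerate}
\end{prop}
\begin{proof}
We kill extensions by transfinite induction, as in \cite{ET}, but only one at a time. Call a module \emph{good} when it receives no nonzero map from any $S_k(X)$ with $X\in I$. The module $L_0$ is good, and it is filtered by $S_k(X_0)$.

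Let $L'$ be good and let $0\to L'\to L''\to S_k(X)\to 0$, with $X\in I$, represent a nonzero class $e$. For each $X'\in I$, the connecting map
$$\Hom(S_k(X'),S_k(X))\longrightarrow\Ext^1(S_k(X'),L')$$
is injective, since its source is either zero or spanned by the identity. So $L''$ is good, and $e$ maps to zero in $\Ext^1(S_k(X),L'')$. By Lemma \ref{lem.chain}, the union of a continuous chain of such extensions starting at $L_0$ is again good.

By a \emph{round} we mean the following process. We well-order all the classes in the groups $\Ext^1(S_k(X),L')$, $X\in I$, and kill their images successively, skipping those which are already zero. Let $\kappa$ be a regular cardinal larger than the cardinalities of $\Lambda_k$ and of the $S_k(X)$, $X\in I$. Let $L$ be the result of $\kappa$ rounds, starting at $L_0$. The functors $\Ext^1(S_k(X),?)$, $X\in I$, commute with $\kappa$-directed colimits, so they vanish on $L$. Since $L$ is good and $\Lambda_k$ is hereditary, assertion 2 holds. Assertion 1 is clear, and it implies assertion 3 by Lemma \ref{lem.chain}.
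\end{proof}

\subsection{Orthogonal Cohen--Macaulay modules}

Let $c\geq 2$ and let $(R',\m,k)$ be a local ring of dimension $2c$ which is a quotient of a localization of $R$. Such a ring exists whenever $\dim R\geq 2c$. Choose $nc$ elements of $\m$ successively, each one outside the minimal primes of all ideals generated by fewer than $2c$ of the preceding ones. Then any $2c$ of them form a system of parameters. After multiplication by units, they lift to $R$. We group the lifts into sequences $\ux_1,\dots,\ux_n$ of length $c$. Adapted modules and the functor $F$ will refer to these sequences, which depend only on $R'$.

\begin{prop}\label{prop.CM}
There are a $\Lambda_{R'}$-module $N$, adapted as an $R$-module, and a nonzero $A$-linear map $\iota:S_R(X_0)\to N$ such that:
\begin{enumerate}
\item $\Ext^q_A(S_R(X),N)=0$, for all $q$ and all $X\in I$;
\item the map $\Ext^1_A(S_R(X),\iota)$ is nonzero, for all $X\in\X\setminus I$.
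\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal{L}$ be the aisle of $\D(\Lambda_{R'})$ generated by all shifts of the modules $S_{R'}(X)$, for $X\in I$, and $\Lambda_{R'_x}$, for $x\in\m$. It is a triangulated subcategory, so the reflection $\ell:\D(\Lambda_{R'})\to\mathcal{L}^\perp$ is an $R'$-linear triangulated functor.

Let $V$ be a $k$-vector space and take $L_0\subseteq L$ as in Proposition \ref{prop.field}. By Lemma \ref{lem.closure}, $\mathcal{L}$ contains $S_k(X)$ for each $X\in I$, and hence contains $L/L_0$. On the other hand $L\in\mathcal{L}^\perp$, by (\ref{eq.change}) and because $\m L=0$. Therefore $\ell(V\otimes_{\ZZ}S(X_0))\cong L$. Taking extensions, we see that $\ell(V\otimes_{\ZZ}S(X_0))$ has its homology concentrated in degree $0$ for every $R'$-module $V$ killed by a power of $\m$.

Let $B$ be a balanced big Cohen--Macaulay $R'$-module and put
$$N=\ell(B\otimes_{\ZZ}S(X_0)).$$
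Let $\uy$ be any system of parameters of $R'$. Then $N$ is $\uy$-complete, because it lies in $\mathcal{L}^\perp$. Since $\ell$ is $R'$-linear and triangulated,
$$K(\uy;N)\cong\ell\big((B/\uy B)\otimes_{\ZZ}S(X_0)\big),$$
and the homology of this complex is concentrated in degree $0$. By Lemma \ref{lem.nakayama}, $N$ is a module on which $\uy$ is weakly regular. So $N$ is adapted, and assertion 1 follows from (\ref{eq.change}).

Choose $b\in B$ and an $R'$-linear map $\epsilon:B\to k$ with $\epsilon(b)=1$. Let $\iota$ be the composite $S_R(X_0)\to B\otimes_{\ZZ}S(X_0)\to N$, where the first map sends $[u]$ to $b\otimes[u]$. Let $L$ be as above for $V=k$, and let $\pi=\ell(\epsilon\otimes 1):N\to L$. Then $\pi\iota$ is the canonical map $S_R(X_0)\to S_k(X_0)\subseteq L$. In particular $\iota\neq 0$.

Let now $X\in\X\setminus I$. Choose an $R$-linear map $h:S_R(X)\to S_R(X_0)$ which sends basis elements to basis elements. On $S_R(X_0)\oplus S_R(X)$, let $a_1,a_2,a_3$ act diagonally and put $a_4(v,v')=(h(v'),0)$. This defines a class $e\in\Ext^1_A(S_R(X),S_R(X_0))$. After tensoring with $k$ the extension does not split, because $a_4$ is nonzero on the middle term and zero on the outer ones. By Proposition \ref{prop.field}(3), the map
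$$\Ext^1_{\Lambda_k}(S_k(X),S_k(X_0))\longrightarrow\Ext^1_{\Lambda_k}(S_k(X),L)$$
is injective. Using (\ref{eq.change}), we conclude that $\pi_*\iota_*(e)\neq 0$. Hence $\iota_*(e)\neq 0$.
\end{proof}

\subsection{A pre-aisle which is not an aisle}

We can now prove the main result of the paper.

\begin{teor}\label{teor.main}
Let $R$ be a commutative Noetherian ring with $\dim R\geq 4$. The following assertions are equivalent:
\begin{enumerate}
\item Vop\v{e}nka's principle holds;
\item every cocomplete pre-aisle of $\D(R)$ is generated by a set;
\item every cocomplete pre-aisle of $\D(R)$ is the aisle of a t-structure.
\end{enumerate}
\end{teor}
\begin{proof}
$1)\Longrightarrow 2)\Longrightarrow 3)$ is Proposition \ref{prop.known}.

$3)\Longrightarrow 1)$ Fix $R'$ and $F$ as in the previous subsection, with $c=2$. Suppose that $\X$ is a rigid proper class of graphs, and fix $X_0\in\X$. For each set $I\subseteq\X\setminus\{X_0\}$ put
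$$\U_I=\aisle\big(F(S_R(X))[-1]:\ X\in I\big).$$
Let $\U$ be the union of all the $\U_I$. Any set of objects of $\U$ lies in a single $\U_I$, so $\U$ is a cocomplete pre-aisle. By assumption it is an aisle. Hence there is a map $z:Z\to F(S_R(X_0))$, with $Z\in\U$, through which every map from an object of $\U$ to $F(S_R(X_0))$ factors.

Choose $I$ with $Z\in\U_I$, and let $\iota:S_R(X_0)\to N$ be given by Proposition \ref{prop.CM} for this $I$. By Theorem \ref{teor.embedding}, we have $\Hom(F(S_R(X)),F(N)[q])=0$ for all $X\in I$ and $q\leq 1$. This means that $F(N)\in\U_I^\perp$, and so $F(\iota)\circ z=0$.

Since $\X$ is a proper class, there is $X\in\X$ outside $I\cup\{X_0\}$. By Proposition \ref{prop.CM}(2), there is a morphism $e:S_R(X)[-1]\to S_R(X_0)$ in $\D(A)$ with $\iota\circ e\neq 0$. The source of $F(e)$ is in $\U$, so $F(e)$ factors through $z$, and therefore $F(\iota\circ e)=0$. This contradicts Theorem \ref{teor.embedding} for $q=1$.
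\end{proof}

\section{Dimension one and the number of t-structures}

\subsection{Comparison with the residue fields}

The following elementary lemma only keeps track of the shifts in the usual proof that the residue fields generate $\D(R)$ (compare \cite{N1}).

\begin{lemma}\label{lem.residue}
Suppose that $d=\dim R$ is finite. Let $\U$ be a cocomplete pre-aisle of $\D(R)$, and let $\U_0$ be the aisle generated by the objects $k(\p)[i]$ which belong to $\U$. Then $R[d]\in\aisle(k(\p):\p\in\Spec(R))$ and $\U[d]\subseteq\U_0\subseteq\U$.
\end{lemma}
\begin{proof}
Put $\mathcal{K}=\aisle(k(\p):\p\in\Spec(R))$. We show, by induction on $e\geq -1$, that $M[e]\in\mathcal{K}$ whenever $M$ is a module with $\dim R/\p\leq e$ for all $\p\in\Supp(M)$. For $e=-1$ we have $M=0$. In general $M$ is filtered by modules $R/\p$ with $\p\in\Supp(M)$, so Lemma \ref{lem.closure} allows us to assume $M=R/\p$. The cokernel $M'$ of $R/\p\to k(\p)$ satisfies the hypothesis for $e-1$, and the triangle $M'[e-1]\to M[e]\to k(\p)[e]\plus$ ends the induction.

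Thus $R[d]\in\mathcal{K}$. For $Z\in\U$, it follows that $Z[d]$ lies in the aisle generated by the complexes $k(\p)\lot Z$. Each of these belongs to $\U$ and is a coproduct of shifts of $k(\p)$, so it belongs to $\U_0$.
\end{proof}

\begin{teor}\label{teor.dimone}
If $\dim R\leq 1$, then every cocomplete pre-aisle $\U$ of $\D(R)$ is an aisle. The corresponding t-structure is a Happel--Reiten--Smal\o\ tilt of a t-structure generated by shifts of residue fields.
\end{teor}
\begin{proof}
Put $\mathcal{V}=\U[1]$, so that $\U_0[1]\subseteq\mathcal{V}\subseteq\U_0$ by Lemma \ref{lem.residue}. Let $\mathcal{H}$ be the heart of $\U_0$ and let $\tilde{H}:\D(R)\to\mathcal{H}$ be its cohomological functor. For $Z\in\U_0$ there is a triangle $Z'\to Z\to\tilde{H}(Z)\plus$ with $Z'\in\U_0[1]$. So $Z\in\mathcal{V}$ if, and only if, $\tilde{H}(Z)$ belongs to $\T=\mathcal{V}\cap\mathcal{H}$. The class $\T$ is closed under quotients, extensions and coproducts in $\mathcal{H}$, which is cocomplete and well-powered. Hence $\T$ is the torsion class of a torsion pair \cite{D}.

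Given $Y\in\D(R)$, let $Y_0\to Y$ be its truncation with respect to $\U_0$ and let $Q$ be the torsionfree quotient of $\tilde{H}(Y_0)$. Form a triangle $Z\to Y_0\to Q\plus$. Then $Z\in\mathcal{V}$, and the cone of $Z\to Y$ is an extension of $Q$ and an object of $\U_0^\perp$, both of which lie in $\mathcal{V}^\perp$. So $\mathcal{V}$ is an aisle, namely the tilt of $\U_0$ at $\T$ in the sense of \cite{HRS}.
\end{proof}

\begin{rem}
If $R$ is local of dimension $4$, the pre-aisle in the proof of Theorem \ref{teor.main} satisfies $\D^{\leq -4}(R)\subseteq\U\subseteq\D^{\leq 2}(R)$, where we take $R'=R$. Indeed, $k(\p)\lot F(S_R(X))[-1]$ has nonzero homology in degree $1$ if $\p\neq\m$, and in degree $0$ if $\p=\m$. So $\U$ contains all the $k(\p)$, and Lemma \ref{lem.residue} gives $R[4]\in\U$. Thus truncations can fail to exist within bounded distance of the canonical t-structure.
\end{rem}

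The next theorem uses no set-theoretic hypothesis. Its first assertion shows that, for $d\geq 4$, no set of aisles could play the role of the aisles $\U_0$ in Lemma \ref{lem.residue} with a shift smaller than $\lfloor d/2\rfloor$.

\begin{teor}\label{teor.distance}
The following assertions hold:
\begin{enumerate}
\item If $\dim R\geq 2c\geq 4$, there are arbitrarily large sets of aisles of $\D(R)$ in which $\U[c-1]\not\subseteq\U'$ for any two distinct members $\U,\U'$.
\item The t-structures in $\D(R)$ form a set up to equivalence if, and only if, $\dim R<\infty$.
\end{enumerate}
\end{teor}
\begin{proof}
Let $\X$ be a rigid set of graphs of any prescribed cardinality.

1) For $X\in\X$ put $\U_X=\aisle(F(S_R(X))[1-c])$. Given $X_0\neq X$, apply Proposition \ref{prop.CM} with $I=\{X\}$. By Theorem \ref{teor.embedding}, we have $F(N)\in\U_X^\perp$ and $F(\iota)\neq 0$. So the object $F(S_R(X_0))$ of $\U_{X_0}[c-1]$ is not in $\U_X$.

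2) The `if' part is Lemma \ref{lem.residue}. Suppose that $\dim R=\infty$. For $c\geq 2$ choose distinct maximal ideals $\m_c$ of height greater than $2c$, and elements $f_c\in\m_c\setminus\bigcup_{c'<c}\m_{c'}$. Let $R_c$ be a quotient of $R_{\m_c}/(f_c)$ of dimension $2c$, and let $F_c$ be the functor associated to it. If $c'<c$, then $f_c$ is zero in $R_c$ and invertible in $R_{c'}$. So there is no nonzero morphism in $\D(R)$, in either direction, between a complex of $R_c$-modules and a complex of $R_{c'}$-modules. Put
$$Z_{c,X}=R_c\lot F_c(S_R(X)),\qquad\U_X=\aisle(Z_{c,X}[1-c]:\ c\geq 2).$$
Fix $c$ and $X_0\neq X$, and take $\iota:S_R(X_0)\to N$ as in the proof of assertion 1, for $R'=R_c$. Then $F_c(N)$ is a complex of $R_c$-modules. By that proof, Lemma \ref{lem.closure}(2) and the vanishing just noted, it lies in $\U_X^\perp$. The nonzero map $F_c(\iota)$ factors through $Z_{c,X_0}$, whence $\U_{X_0}[c-1]\not\subseteq\U_X$. As $c$ is arbitrary, the aisles $\U_X$ are pairwise inequivalent.
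\end{proof}

\subsection{Rings with only a set of t-structures}\label{sub.set}

\begin{lemma}\label{lem.cotorsionfree}
Suppose that $R$ is not a finite product of complete local rings of dimension at most one. Then some localization $D$ of a quotient of $R$ satisfies the hypotheses of Proposition \ref{prop.GP}.
\end{lemma}
\begin{proof}
Consider the domains $D$ which are localizations of quotients of $R$. Assume that each of them is $t$-adically complete for every nonzero nonunit $t$. Then all nonunits of $D$ lie in its Jacobson radical, so $D$ is local. This forces $\dim R\leq 1$, since a Noetherian domain of larger dimension has two primes of height one, and hence a localization which is not local. Each $R/\p$ is then a complete local ring. As $R$ has a finite filtration by such modules, it is semilocal and complete with respect to its Jacobson radical. This contradicts the hypothesis.

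So there are $D$ and a nonzero nonunit $t$ with $D\neq\widehat{D}$. Let $\varphi:\widehat{D}\to D$ be $D$-linear. By continuity, $\varphi(x)=x\varphi(1)$ for all $x\in\widehat{D}$. If $\varphi\neq 0$, the flat module $\widehat{D}$ therefore embeds in $D$, and so it is projective of rank one. Since $1$ generates each of its fibres, we get $\widehat{D}=D$, which is false. Hence $\varphi=0$.
\end{proof}

\begin{teor}\label{teor.set}
The following assertions are equivalent:
\begin{enumerate}
\item the t-structures in $\D(R)$ form a set;
\item $\D(R)$ has at most countably many cocomplete pre-aisles;
\item $R$ is a finite product of complete local rings of dimension at most one.
\end{enumerate}
When they fail, the heart of every t-structure in $\D(R)$ has a generator if, and only if, Vop\v{e}nka's principle holds.
\end{teor}
\begin{proof}
$2)\Longrightarrow 1)$ is clear.

$3)\Longrightarrow 2)$ First let $V$ be a complete discrete valuation ring, with fraction field $K$ and residue field $k$. We claim that each object of $\D(V)$ generates the same aisle as some set of shifts of the four modules $V$, $K$, $K/V$ and $k$. As $V$ is hereditary, it is enough to consider a module $M$. Divisible modules split off and are coproducts of copies of $K$ and $K/V$, so we may assume that $M$ is reduced and nonzero. Let $T$ be its torsion submodule. If $M/T$ is not divisible, it contains a pure copy of the pure-injective module $V$. Then $V$ is a direct summand of $M$, and $\aisle(M)=\aisle(V)$. Otherwise $M/T\cong K\otimes_VM$. Since $k\otimes_VM\neq 0$ and $T$ is filtered by $k$, Lemma \ref{lem.closure} gives $\aisle(M)=\aisle(k,K\otimes_VM)$. This proves the claim.

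Now let $\mathcal{B}$ be the finite set of $R$-algebras formed by the residue fields at the maximal ideals and the normalizations of the rings $R/\p$ with $\p$ not maximal. Each such normalization is a complete discrete valuation ring, finite over $R/\p$, and its conductor has finite colength in $R/\p$. So $R$ has a finite filtration whose factors are modules over members of $\mathcal{B}$, and hence $R\in\aisle(\mathcal{B})$. Together with Lemma \ref{lem.closure}(2), this gives
$$\aisle(Z)=\aisle(V\lot Z:\ V\in\mathcal{B})\quad\text{for all }Z\in\D(R).$$
By the claim, there is a fixed finite set of modules such that each cocomplete pre-aisle is generated by the shifts of these modules that it contains. It is thus determined by finitely many elements of $\ZZ\cup\{\pm\infty\}$.

$1)\Longrightarrow 3)$ Suppose that assertion 3 fails. Take $D$ from Lemma \ref{lem.cotorsionfree} and $G$ from Proposition \ref{prop.GP}, and note that $R$-linear maps between $D$-modules are $D$-linear. If $\X$ is a rigid class, the $R$-modules $GX$, $X\in\X$, are nonzero and there are no nonzero maps between different ones. Then $GX'\in\aisle(GX)^\perp$ for $X'\neq X$, so the aisles $\aisle(GX)$ are pairwise distinct. As there are arbitrarily large rigid sets, assertion 1 fails.

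We turn to the final statement, keeping this notation. The `if' part is Proposition \ref{prop.known}. Conversely, let $\X$ be a rigid proper class. For each set $I\subseteq\X$, let $\T_I$ be the torsion class of $R$-modules generated by the $GX$ with $X\in I$. The union $\T$ of the $\T_I$ is a torsion class. By \cite{HRS}, the complexes $Z\in\D^{\leq 0}(R)$ with $H^0(Z)\in\T$ form an aisle, whose heart contains every $GX$. Let $Z$ be any object of this heart. Then $H^0(Z)\in\T_I$ for some $I$, and for $X\in\X\setminus I$ we get $\Hom(Z,GX)\cong\Hom_R(H^0(Z),GX)=0$. So $Z$ is not a generator.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Write $\mathbb{X}=\Spec(R)$, so that $\D(\mathbb{X})\cong\D(R)$. Theorem A is the combination of Theorems \ref{teor.main} and \ref{teor.dimone}. Assertions 1 and 2 of Theorem B are Theorem \ref{teor.set}, and assertion 3 is Theorem \ref{teor.distance}(2).
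\end{proof}

\end{document}
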